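\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Rotating Bose--Einstein condensate in a square optical lattice:
exact ground states in the Josephson junction array regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating condensate in a deep square optical lattice is described by the
uniformly frustrated XY model. Except at frustration $f=1/2$, its vortex
lattices have been identified through trial states and numerical searches.
We determine the ground state energy and all bulk ground states rigorously,
with the full cosine energy, for every $f$ with denominator at most six and
for $f=1/8,\,7/8$. Halsey's staircases are the only ground states at $f=1/3$
and $2/5$. Up to symmetry there are exactly two vortex patterns at $f=1/4$,
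one at $f=1/5$, and infinitely many at $f=1/6$ and $1/8$. For non-uniform
couplings we prove that these patterns persist locally, outside a fraction
$O(1/L)$ of a trapped cloud of width $L$, and outside a fraction
$O(\varepsilon+1/L)$ under bond disorder of strength $\varepsilon$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A deep optical lattice divides a Bose--Einstein condensate (BEC) into a
Josephson junction array (JJA), on which rotation acts as a magnetic field
\cite{Kas}. The vortices repel each other and are pinned by the lattice, so
their arrangement depends delicately on their density $f$. Azizi and
Valizadeh \cite{AV} studied this arrangement by linearizing the currents and
comparing the vortex configurations of a $4\times4$ lattice at $f=1/2$ and
$1/3$. They also observed that their $f=1/2$ pattern survives when the
couplings are made non-uniform.

Much more is known about the likely ground states. Teitel and Jayaprakash
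\cite{TJ} and Straley and Barnett \cite{SB} found them numerically for many
fractions, and Halsey \cite{Hal} constructed the exact stationary states
called staircases. Kasamatsu \cite{Kas} simulated the trapped system.
Recently Li et al.\ \cite{Li} imaged the patterns from $f=1/8$ to $1/2$ in
superconducting arrays, including two coexisting orders at $f=1/4$.

To prove that a candidate is a ground state one needs a matching lower bound.
At $f=1/2$ it suffices to minimize each plaquette separately \cite{Vil}. The
bound from the largest eigenvalue of the coupling matrix \cite{LB} holds for
all $f$, but it is not sharp in general. At $f=1/3$ it gives $-(1+\sqrt3)/2$
per site, while the staircase has $-4/3$. We know of no earlier proof of
global optimality for any $0<f<1/2$.

Here we give such proofs for $f=2/5,\,1/3,\,1/4,\,1/5,\,1/6$ and $1/8$. We
claim no novelty for the patterns as candidates. What is new is their
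optimality, the absence of other ground states, and their stability. Our
method belongs to the family of cluster bounds \cite{And} improved by terms
that cancel between clusters \cite{HS}; see \cite{PR,Proj} for recent work on
other continuous spin models. The main step is to find explicit cancelling
terms, built from the vorticity, that make the bound exact.

Section 2 fixes the model. Section 3 determines the ground states for uniform
couplings, Section 4 treats non-uniform couplings, and Section 5 concludes.

\section{Rotating BEC as a frustrated XY model}

When each well holds many atoms and the charging energy is negligible, the
Hamiltonian is \cite{Kas,AV}
\begin{equation}\label{H}
H=-\sum_{\langle i,j\rangle}J_{ij}\cos(\theta_i-\theta_j-A_{ij}).
\end{equation}
Here $J_{ij}\propto\sqrt{m_im_j}$, where $m_i$ is the occupation of well $i$,
and the $A_{ij}$ add up to $\varphi=2\pi f$ around each plaquette. The model
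is periodic in $f$ and symmetric under $f\to1-f$, so we take $0<f\le1/2$.
Until Section 4 we set $J_{ij}=1$.

We label plaquettes by $p=(p_1,p_2)\in\mathbb Z^2$ and write $q\sim p$ if they
share a bond. Let $\gamma_{pq}=-\gamma_{qp}\in[-\pi,\pi]$ be the gauge
invariant phase difference on that bond, taken counterclockwise around $p$.
These four numbers are the \emph{angles} of $p$. They satisfy
\begin{equation}\label{quant}
\sum_{q\sim p}\gamma_{pq}=2\pi n_p-\varphi,\qquad n_p\in\{-1,0,1,2\}.
\end{equation}
Conversely, any angles on the plane that obey (\ref{quant}) come from phases
$\theta_i$. We call $p$ a \emph{vortex} if $n_p\ge1$ and \emph{empty}
otherwise. A state on a torus, with any boundary twist, is a doubly periodic
set of angles.

Degrees are used only as shorthand for radians. All decimals below are rounded
values of elementary functions. Put $y_+=\max(y,0)$ and
\[
g(y)=1-\cos y,\qquad T_x(y)=g(x)+(y-x)\sin x .
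\]
For $0\le x\le\pi/2$ we have $T_x(y)\le y\sin x$, strictly if $x>0$. Since $g$
is not convex, its tangents are lower bounds only in a limited range.

\begin{lemma}\label{tan}
Let $(x_1,y_1)$ be $(45^\circ,180^\circ)$, $(60^\circ,150^\circ)$ or
$(75^\circ,120^\circ)$. If $0\le x\le x_1$ and $-\pi\le y\le y_1$, then
$g(y)\ge T_x(y)$, with equality only at $y=x$.
\end{lemma}

\begin{proof}
For $y<0$ we have $g(y)>0\ge T_x(y)$. The function $g$ is strictly convex on
$[0,\pi/2]$ and concave on $[\pi/2,\pi]$, so it remains to show
$T_x(y_1)<g(y_1)$. The left side increases with $x$. At $x=x_1$ the three
inequalities read $1.9590<2$, $1.8603<1.8660$ and $1.49982<1.5$.
\end{proof}

\section{Vortex configurations in the ground state: exact results}

Define
\[
\alpha=\arccos(1/\sqrt3)\approx54.74^\circ,\qquad
\delta=\alpha-45^\circ,\qquad \beta=90^\circ-\delta,
\]
so that $\sin\alpha+\sin\delta=\sin\beta$. We call a state \emph{perfect} if
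the angles of every plaquette form, in some order, one of the quadruples in
Table~\ref{types}. Type V is a vortex; types A, B and C are empty.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccl}
\hline
$f$ & $E(f)$ & plaquette types\\ \hline
$1/2$ & $-\sqrt2$ & V $(45^{\times4})$, B $(-45^{\times4})$\\
$2/5$ & $-\frac25(1+\sqrt5)$ &
 V $(72,72,36,36)$, A $(-36^{\times4})$, B $(-72,-72,0,0)$\\
$1/3$ & $-\frac43$ & V $(60^{\times4})$, B $(-60,-60,0,0)$\\
$1/4$ & $-\frac12(1+\sqrt3)$ &
 V $(\alpha,\alpha,\beta,\beta)$, A $(-\alpha,-\alpha,\delta,\delta)$,
 B $(-\beta,-\delta,0,0)$\\
$1/5$ & $-1-1/\sqrt5$ & V $(72^{\times4})$, B $(-72,0,0,0)$\\
$1/6$ & $-\frac13(2+\sqrt6)$ &
 V $(75^{\times4})$, B $(-75,15,0,0)$, C $(-15^{\times4})$\\
$1/8$ & $-\frac12\sin\frac{\pi}{16}-\frac32\cos\frac{\pi}{16}$ &
 V $(78.75^{\times4})$, B $(-78.75,11.25^{\times3})$, C $(-11.25^{\times4})$\\
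\hline
\end{tabular}
\caption{Energies per site and plaquette angles. Numerical angles are in
degrees, and $y^{\times k}$ stands for $k$ angles equal to $y$.}
\label{types}
\end{table}

\begin{theorem}\label{main}
Let $f$ be one of the values in Table~\ref{types}. Every state on a torus with
$N$ sites has $H\ge NE(f)$, with equality if and only if it is perfect. Up to
lattice symmetries, the vortex sets of the perfect states on the plane are
exactly the following.
\begin{itemize}
\item $f=1/2$: the checkerboard.
\item $f=2/5$: the diagonals $p_1-p_2\equiv\pm1\pmod5$.
\item $f=1/3$: the diagonals $p_1-p_2\equiv0\pmod3$.
\item $f=1/4$: the lattice generated by $(2,0)$ and $(1,2)$, or the set
$\{(0,0),(1,1),(2,3),(3,2)\}+4\mathbb Z^2$.
\item $f=1/5$: the lattice generated by $(2,1)$ and $(1,-2)$.
\item $f=1/6$ and $1/8$: every second plaquette of each diagonal
$p_1-p_2\equiv0$, modulo $3$ and $4$ respectively. The two possibilities on
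each diagonal can be chosen independently.
\end{itemize}
\end{theorem}

In particular, the bound is attained whenever the periods and the twist fit
one of these patterns. The energy statement follows by summing the next
identity over a period cell.

\begin{proposition}\label{local}
For each $f$ in Table~\ref{types} and every state on the plane,
\begin{equation}\label{id}
\tfrac12\sum_{q\sim p}g(\gamma_{pq})=2+E(f)+S_p+\sum_qF_{pq},
\qquad S_p\ge0,\quad F_{pq}=-F_{qp}.
\end{equation}
The quantities $S_p$ and $F_{pq}$ are bounded and are given by translation
invariant rules of finite range, and $F_{pq}=0$ beyond a fixed distance.
Moreover, $S_p=0$ for all $p$ if and only if the state is perfect.
\end{proposition}

We prove the proposition in Sections \ref{easy}--\ref{twofifths} and derive
the list of patterns in Section~\ref{patterns}.

\subsection{Sharing the bond energy: $f=1/2$ and $1/3$}\label{easy}

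The two plaquettes of a bond see opposite angles, so we can divide its energy
unequally between them. Take a continuous function $u$ on $[-\pi,\pi]$ with
$u(y)+u(-y)=g(y)$, and constants $e_0,e_1$ with
\begin{equation}\label{e01}
(1-f)e_0+fe_1=2+E(f).
\end{equation}
Put $\kappa=e_1-e_0$. By (\ref{quant}), the identity in (\ref{id}) holds with
\begin{equation}\label{S}
S_p=\sum_{q\sim p}u(\gamma_{pq})-e_0-\kappa n_p,\qquad
F_{pq}=\tfrac12g(\gamma_{pq})-u(\gamma_{pq})+\frac{\kappa\gamma_{pq}}{2\pi}
\quad(q\sim p).
\end{equation}
We must choose $u$ so that $S_p\ge0$. Below, $\sum u$ denotes the sum over the
four angles of one plaquette.

For $f=1/2$ take $u=g/2$ and $e_0=e_1=2g(45^\circ)$. The sum of the angles has
modulus at least $\pi$. Lemma~\ref{tan} with $x=45^\circ$ then gives
$S_p\ge0$, with equality exactly for the two listed types.

For $f=1/3$ take $u(y)=g(y_+)$, $e_0=0$ and $e_1=2$. Thus the whole energy of
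a bond goes to the plaquette that sees a positive angle. Clearly $S_p>0$ if
$n_p=-1$. If $n_p=0$, then $S_p\ge0$, with equality exactly when no angle is
positive.

If $n_p=1$, the angles add up to $240^\circ$. When none exceeds $150^\circ$,
the bound $u\ge T_{60^\circ}$ gives $\sum u\ge2$, with equality only for four
angles $60^\circ$. Otherwise the remaining three angles add up to at least
$60^\circ$, and $u\ge T_{20^\circ}$ gives
$\sum u\ge g(150^\circ)+3g(20^\circ)>2.04$.

If $n_p=2$, the four numbers $\pi-\gamma_{pq}\ge0$ add up to $\varphi$. So, for
any $f<1/2$, all angles are positive and
\begin{equation}\label{two}
\sum_{q\sim p}g(\gamma_{pq})=8-\sum_{q\sim p}g(\pi-\gamma_{pq})
\ge8-\varphi^2/2 .
\end{equation}
At $f=1/3$ this exceeds $4$, so $S_p>0$.

If $S\equiv0$, every positive angle belongs to a vortex and equals $60^\circ$.
By (\ref{quant}) the empty plaquettes are then of type B. Conversely, both
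types have $S_p=0$.

\subsection{The fractions $f=1/4,\,1/5,\,1/6$ and $1/8$}\label{dilute}

At lower density the rule $u(y)=g(y_+)$ needs a correction. For $0\le z\le\pi$
we set
\[
u(z)=g(z)+D(z),\qquad u(-z)=-D(z),\qquad
t(z)=3g\big((z-\varphi)_+/3\big),
\]
and choose $D$ and $e_0$ as follows.

\emph{For $f=1/5$ and $1/8$,} take $D=t$ and $e_0=0$.

\emph{For $f=1/4$,} take $D=d+t$ and $e_0=-M$, where
\begin{align*}
M&=2\big[(\beta-\alpha)\sin\beta+g(\alpha)+g(\delta)-g(\beta)\big]=0.0906,\\
d(z)&=\min\big\{M,\;[M/2+g(\delta)+(z-\alpha)\sin\delta]_+\big\}.
\end{align*}
The function $d$ rises linearly from $0$ at $z_0\approx34.5^\circ$ to $M$ at
$z_1\approx65.2^\circ$. This value of $M$ makes the tangents of $u$ at
$\alpha$ and $\beta$ coincide.

\emph{For $f=1/6$,} take $e_0=4g(15^\circ)$ and
$D(z)=-R(z)+3U\big((z-\varphi)_+/3\big)$, where
\[
R(z)=\begin{cases}g(z),&z\le15^\circ,\\
e_0-3g\big((\varphi-z)_+/3\big),&z\ge15^\circ,\end{cases}
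\qquad U=g-R .
\]
The function $U$ is $C^1$ and vanishes on $[0,15^\circ]$. It is strictly convex
on $[15^\circ,90^\circ]$ and concave on $[90^\circ,\pi]$. It satisfies
$0\le U\le g$, $0\le U'\le g'$ and $U''\le4/3$.

In each case let $e_1$ be the value of $\sum u$ on type V. Substitution
verifies (\ref{e01}) and shows that all listed types have $S_p=0$. Put
$c_0=e_0$ for $f=1/6$ and $c_0=0$ otherwise. Since $D(0)=0$ and
$D'\le\sin45^\circ$,
\begin{equation}\label{crude}
u(y)\ge y\sin45^\circ\quad(y\le0),\qquad u(y)\ge g(y)-c_0\quad(y\ge0).
\end{equation}
By Lemma~\ref{tan}, it follows that $u\ge T_{45^\circ}-c_0$ everywhere.

\begin{table}[ht]
\centering\small
\begin{tabular}{crcccccr}
\hline
$f$ & $e_0$ & $e_1$ & $z_*$ & $\ell(z_*)<u(z_*)$ & $\Phi(z_*)$ & $\Phi(\pi)$
& $u(-\pi)$\\ \hline
$1/4$ & $-0.0906$ & $2.8077$ & $150^\circ$ & $2.1211<2.1375$ & $2.8311$ & $2.8158$ & $-0.4925$\\
$1/5$ & $0$ & $2.7639$ & $150^\circ$ & $1.9857<2.1696$ & $3.0853$ & $3.1184$ & $-0.5729$\\
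$1/6$ & $0.1363$ & $2.4195$ & $135^\circ$ & $1.6164<1.6289$ & $2.4690$ & $2.5022$ & $-0.2175$\\
$1/8$ & $0$ & $3.4502$ & $150^\circ$ & $2.3248<2.4086$ & $3.6575$ & $3.7574$ & $-0.8787$\\
\hline
\end{tabular}
\caption{Values used in Section~\ref{dilute}.}\label{vals}
\end{table}

\paragraph{Plaquettes with $n_p=1$}
The mean angle is $a=(2\pi-\varphi)/4$. Let $\ell$ be the tangent of $u$ at
$a$, or, for $f=1/4$, the common tangent at $\alpha$ and $\beta$. Then
$4\ell(a)=e_1$. With $z_*$ from Table~\ref{vals}, we claim that $u\ge\ell$ on
$[-\pi,z_*]$, with equality only at the points of tangency.

For $y\le0$ this follows from (\ref{crude}), because $\ell(0)<0$ and
$\ell'>\sin45^\circ$. For $y\ge0$ we argue as follows.
\begin{itemize}
\item For $f=1/5$ and $1/8$, the function $u$ is $C^1$, and $u''$ is positive
below $90^\circ$ and decreasing above it. So $u$ is first strictly convex and
then concave.
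\item For $f=1/4$ the same holds on $[z_1,\pi]$. On $[0,z_1]$ we have
$u(y)\ge T_\alpha(y)+D(\alpha)+(y-\alpha)\sin\delta=\ell(y)$.
\item For $f=1/6$, Lemma~\ref{tan} gives $u\ge T_{75^\circ}-e_0=\ell$ on
$[0,120^\circ]$.
\end{itemize}
In all four cases $u''\le-\frac12+\frac49<0$ on $[120^\circ,\pi]$. The claim
therefore reduces to $u(z_*)>\ell(z_*)$, which is in Table~\ref{vals}.

If no angle exceeds $z_*$, the claim gives $\sum u\ge e_1$, with equality only
for type V. If some angle $y$ exceeds $z_*$, then
\[
\sum u\ge\Phi(y):=u(y)+3T_{45^\circ}\big((2\pi-\varphi-y)/3\big)-3c_0 .
\]
The function $\Phi$ is concave on $[z_*,\pi]$ and exceeds $e_1$ at both ends.
Hence $S_p>0$.

\paragraph{Plaquettes with $n_p=2$ or $-1$}
For $n_p=2$, (\ref{two}) and (\ref{crude}) give
$\sum u\ge8-\varphi^2/2-4c_0>2e_1-e_0$. For $n_p=-1$ we use $\min u=u(-\pi)$.
This gives $\sum u\ge4u(-\pi)>2e_0-e_1$ unless $f=1/8$. In that case some
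angle is at least $-101.25^\circ$ and has $u>-0.16$, so $\sum u>-2.8>-e_1$.
Thus $S_p>0$ in all these cases.

\medskip
It remains to treat $n_p=0$, where we need $\sum u\ge e_0$. Let $-z$ be the
smallest angle of $p$. The other three lie in $[-z,\pi]$ and have mean
\[
x=(z-\varphi)/3\le45^\circ .
\]

\paragraph{Plaquettes with $n_p=0$ at $f=1/5$ and $1/8$}
If $x\le0$, then $u\ge0$ on $[-z,\pi]$, and $\sum u=0$ means that no angle is
positive. If $x>0$, then $D'\le\sin x$ on $[0,z]$. So
$u(y)\ge y\sin x>T_x(y)$ on $[-z,0]$, while $u\ge g\ge T_x$ on $[0,\pi]$.
Therefore $\sum u\ge-3g(x)+3g(x)=0$, with equality only for $(-z,x,x,x)$.

Suppose that $S\equiv0$. Then every positive angle equals $a$ or is at most
$45^\circ$. If $x>0$, then $z>\varphi\ge45^\circ$, and so $z=a$. At $f=1/5$
this is impossible, since $a=\varphi$. All angles then lie in $\{0,\pm a\}$,
and empty plaquettes have type B. At $f=1/8$, the case $x>0$ gives type B, so
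all angles lie in $\{0,\pm a,\pm11.25^\circ\}$. An empty plaquette with no
positive angle must then have type C.

\paragraph{Plaquettes with $n_p=0$ at $f=1/4$}
Suppose first that $x\ge\delta$, or that the other three angles are all at
least $-z_0$. If $x\ge\delta$, then $D'\le\sin x$ on $[0,z]$, because $d'$ and
$t'$ have disjoint supports. In the other case, $u(y)\ge g(y_+)$ on the three
angles. Either way they satisfy $u\ge T_{x_+}$, and
\[
\sum u\ge-d(z)-3g(x_+)+3g(x_+)\ge-M .
\]
Equality requires $z\ge z_1$. It also requires the three angles to equal $x$
if $x>0$, and to be non-positive if $x\le0$.

Otherwise $x<\delta$, and at least two angles lie below $-z_0$. Now
$D'\le\sin\delta$ on $[0,z]$. Hence $u\ge T_\delta$ on $[-z,\pi]$, and
$u(y)\ge-D(\alpha)+(y+\alpha)\sin\delta$ on $[-z,-z_0]$. We apply the second
bound to two angles below $-z_0$ and the first bound to the other two:
\[
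\sum u\ge-2D(\alpha)+2g(\delta)+(2\alpha-2\delta-\varphi)\sin\delta=-M .
\]
Equality requires the other two angles to equal $\delta$.

Suppose that $S\equiv0$. Positive angles of empty plaquettes are at most
$30^\circ$, so $z\le\beta<\varphi$ and $x<0$. All angles therefore lie in
$\{0,\pm\delta,\pm\alpha,\pm\beta\}$. The first case then gives type B and the
second gives type A.

\paragraph{Plaquettes with $n_p=0$ at $f=1/6$}
Here $z\ge15^\circ$. Suppose that $z<60^\circ$, and put
$\xi=-x\in(0,15^\circ]$. We have $R\ge T_\xi$ on $[0,15^\circ]$ and
$R'\ge\sin\xi$ on $[15^\circ,z]$. Hence $u(y)\ge T_\xi(-y)$ on $[-z,0]$. For
$y\ge0$ we have $u(y)\ge0>T_\xi(-y)$. Thus $\sum u\ge R(z)+3g(\xi)=e_0$, and
equality excludes positive angles.

Suppose that $z\ge60^\circ$, so that $0\le x\le40^\circ$. Let $\Lambda$ be the
tangent of $U$ at $x$. Since
$\Lambda(\pi)\le T_{40^\circ}(\pi)=1.805<1.864=U(\pi)$, we have
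$u\ge U\ge\Lambda$ on $[0,\pi]$. On $[-z,0]$ we have
$u(y)\ge U'(x)y\ge\Lambda(y)$. Therefore $\sum u\ge u(-z)+3U(x)=e_0$. Equality
forces every positive angle to be at most $\max(x,15^\circ)$.

If $S\equiv0$, it follows that no angle exceeds $75^\circ$. Then
$x\le5^\circ$, and positive angles of empty plaquettes are at most $15^\circ$.
Since $z\ge15^\circ$ is a positive angle of a neighbour, it equals $15^\circ$
or $75^\circ$. The first value gives type C. For the second, the other three
angles have $u=0$, so they are non-negative, and they add up to $15^\circ$.
The only negative angles in the state are thus $-15^\circ$ and $-75^\circ$,
which forces type B.

\subsection{The staircase at $f=2/5$}\label{twofifths}

For this fraction we also use the positions of neighbouring vortices. We give
each plaquette and each bond a balance. We then make local payments until all
balances are non-negative, as in the discharging method of graph theory.

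Define $G$ by $T_x(y)=y\sin x-G(\sin x)$, that is,
\[
G(I)=I\arcsin I-1+\sqrt{1-I^2}.
\]
By Lemma~\ref{tan},
\begin{equation}\label{young}
g(y)-Iy\ge-G(|I|)\qquad(|y|\le\pi,\ |I|\le\sin45^\circ).
\end{equation}
Set
\begin{gather*}
h=\sin72^\circ,\quad s=h-\sin36^\circ,\quad c=\cos72^\circ,\quad
\eta=0.17,\quad\mu=0.3,\\
e_0=2c-2G(h)=-0.3903,\qquad e_1=h(2\pi-\varphi)-4c=2.3493 .
\end{gather*}
Then (\ref{e01}) holds, and $\kappa=2.7396$ satisfies
$2\pi s<\kappa<2\pi(h-\mu)$. We shall need the values
\[
\begin{array}{ll}
G(h)=0.50415, & G(h-\mu)=0.22061,\\
G(h-\eta)=0.32456, & G(h-\eta-\mu)=0.11811,\\
G(h-s)=0.17833, & G(h-s-\mu)=0.04170,
\end{array}
\]
together with $G(\eta)=0.01449$, $G(2\eta)=0.05838$ and $G(\mu)=0.04535$.

Call the bond between a vortex $p$ and an empty plaquette $q$ \emph{large} if
$\gamma_{pq}>120^\circ$. Call a plaquette \emph{marked} if it has a large
bond. For an empty plaquette, let $k$ be the number of its vortex neighbours.
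We assign to each plaquette a potential $h_p$. An unmarked vortex has $h_p=h$,
a marked vortex has $h_p=h-\mu$, and empty plaquettes have the potentials in
Table~\ref{bal}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcr}
\hline
empty plaquette & potential & balance after Step 1\\ \hline
$k=4$ & $s$ & $0$\\
$k=3$ & $\eta$ & $-0.0981$\\
$k=2$, unmarked & $0$ & $0$\\
$k=2$, marked & $\eta$ & $-0.0971$\\
$k=1$, unmarked & $0$ & $0.1951$\\
$k=1$, marked & $\eta$ & $-0.0960$\\
$k=0$ & $-\eta$ & $0.5840$\\ \hline
\end{tabular}
\caption{Potentials at $f=2/5$, and balances for $n_p=0$.}\label{bal}
\end{table}

The initial balances are
\[
h_p(2\pi n_p-\varphi)-e_0-\kappa n_p\ \text{ for a plaquette},\qquad
g(\gamma_{pq})-(h_p-h_q)\gamma_{pq}\ \text{ for a bond}.
\]
By (\ref{quant}), the balance of $p$ plus half the balances of its four bonds
equals
\[
\tfrac12\sum_{q\sim p}g(\gamma_{pq})-2-E(f)
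+\sum_{q\sim p}\Big(\frac{h_p+h_q}{2}-\frac{\kappa}{2\pi}\Big)\gamma_{pq}.
\]
The last summand is antisymmetric in $p$ and $q$, and local payments add only
antisymmetric terms. So the identity in (\ref{id}) holds if we define $S_p$ as
the same combination of the final balances. We now make these non-negative.

\paragraph{Step 1: basic payments}
Each vortex pays $c$ to each empty neighbour, and $c$ to each bond that it
shares with another vortex. Each empty plaquette $q$ pays $G(h-h_q)$ to each
bond that it shares with a vortex. To each of its other bonds it pays an
amount $b_q$, equal to $0$, $G(\eta)$ or $G(2\eta)$ according as $h_q=0$,
$\eta$ or $-\eta$.

By (\ref{young}), bonds between empty plaquettes now have non-negative
balance. An empty plaquette with $n_q=0$ holds
\[
-\varphi h_q-e_0+k\,[c-G(h-h_q)]-(4-k)b_q,
\]
which gives Table~\ref{bal}. The two zeros are exact; for $k=4$ one uses
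$\cos36^\circ-\cos72^\circ=1/2$. If $n_q=-1$, the balance is larger by
$\kappa-2\pi h_q>0$.

A vortex with $n_p=1$ holds $0$ if it is unmarked, and
$-\mu(2\pi-\varphi)>-1.131$ if it is marked. If $n_p=2$, its balance is larger
by $2\pi h_p-\kappa>0$. A bond from an unmarked vortex $p$ to an empty
plaquette $q$ holds $g(\gamma_{pq})-T_x(\gamma_{pq})$, where $\sin x=h-h_q$.
This is non-negative by Lemma~\ref{tan}, since $x\le72^\circ$ and
$\gamma_{pq}\le120^\circ$.

\paragraph{Step 2: each plaquette with $k=3$ receives $0.1$}
Place such a plaquette at $(0,1)$, with its empty neighbour at $(0,0)$. Then
$(\pm1,1)$ are vortices.

Suppose that both $(\pm1,0)$ are empty. Then $(0,0)$ has $k\le1$, and it makes
the payment. A plaquette with $k=0$ pays at most four times and stays
positive. A plaquette with $k=1$ pays at most once, because the recipient lies
opposite its only vortex neighbour. If it is unmarked, it stays positive.

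Otherwise one or both of the bonds between $(\pm1,0)$ and $(\pm1,1)$ separate
two vortices, and those that do share the payment equally. If $(0,0)$ also has
$k=3$, both bonds separate vortices, and each pays $0.05$ twice. So a bond
between vortices pays at most $0.1$ on each of its two sides. It keeps at
least $2c-0.2>0.418$ if its two potentials are equal, and at least
$2c-0.2-G(\mu)>0.372$ if exactly one of its vortices is marked.

\paragraph{Step 3: marked plaquettes}
A bond from a marked vortex $p$ to an empty plaquette $q$ holds
\[
g(\gamma_{pq})-(h-\mu-h_q)\gamma_{pq}+G(h-h_q).
\]
By (\ref{young}) this is at least $G(h-h_q)-G(h-h_q-\mu)$, which equals
$0.1366$, $0.2065$ and $0.2835$ for $h_q=s,\eta$ and $0$. If the bond is
large, then $h_q$ is $\eta$ or $s$, and the balance is concave in
$\gamma_{pq}\in[120^\circ,\pi]$. Its endpoint values are $0.8170$ and $0.8133$
for $h_q=\eta$, and $1.0756$ and $1.2742$ for $h_q=s$.

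Each marked vortex can therefore withdraw
\begin{itemize}
\item $0.813$ from each large bond;
\item $0.136$ from each other bond that leads to an empty plaquette with $k=4$;
\item $0.206$ from each remaining bond, including bonds shared with vortices.
\end{itemize}
It then pays $0.1(3-k)_+$ to the empty plaquette across each large bond. By
Table~\ref{bal}, this leaves all marked plaquettes with $k=1$ or $2$ positive,
even after their payments in Step 2.

It remains to check the marked vortex itself. Place it at $(0,0)$, with a
large bond to $(0,1)$, and let $k\ge1$ be the number of vortex neighbours of
$(0,1)$. At least $j=(3-k)_+$ of the two plaquettes $(\pm1,1)$ are empty. If
$(1,1)$ is empty, then $(1,0)$ is not an empty plaquette with four vortex
neighbours; the same holds on the left. Any further large bond yields at least
$0.813-0.2>0.206$ net. Since $j\le2$, the vortex ends with at least
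\[
-1.131+0.813+0.136(3-j)+0.206j-0.1j=0.09-0.03j>0 .
\]

All balances are now non-negative, so $S_p\ge0$. Suppose that they all vanish.
Then $n_p\in\{0,1\}$, no plaquette is marked, no two vortices are adjacent,
and every empty plaquette has $k=2$ or $4$. By the equality case of
Lemma~\ref{tan}, a vortex has angle $72^\circ$ towards $k=2$ and $36^\circ$
towards $k=4$. Bonds between empty plaquettes have angle $0$. By (\ref{quant})
the state is perfect. Conversely, all balances vanish in a perfect state. This
proves Proposition~\ref{local}.

\subsection{The vortex patterns}\label{patterns}

Since $\gamma_{pq}=-\gamma_{qp}$, Table~\ref{types} prescribes how many
neighbours of each type a plaquette has. Conversely, any arrangement of types
with these neighbour counts defines a perfect state. Such arrangements are
known as perfect colourings of the square grid, and they have been tabulated
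\cite{Ax,Kr}. For completeness we derive the cases needed here. The case
$f=1/2$ is immediate, and one checks directly that the patterns found below
have the required counts.

We begin with an observation. Let $Y$ be a set of plaquettes such that every
neighbour of $Y$ touches exactly two members of $Y$, never on opposite sides.
Then each member of $Y$ lies on a full diagonal contained in $Y$. Indeed, let
$(0,0)\in Y$. Looking at $(1,0)$, we may assume that $(1,1)\in Y$ and
$(1,-1)\notin Y$. Looking at $(0,1)$ gives $(-1,1)\notin Y$, and looking at
$(-1,0)$ gives $(-1,-1)\in Y$. Induction completes the diagonal.

\emph{For $f=1/3$,} vortices touch only B's, and each B touches two vortices.
These are not opposite: if $(0,0)$ were B and $(\pm1,0)$ were V, then $(0,1)$
would be a B with three empty neighbours. So there is a diagonal of vortices.
It forces the following diagonals on either side to be B, B, V, and so on.

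\emph{For $f=2/5$,} each V touches two A's and two B's, each A touches four
V's, and each B touches two V's and two B's. If $(0,0)$ were V and $(\pm1,0)$
were A, then $(0,\pm1)$ would each touch at least three vortices and would be
A as well. This is impossible, so there is a diagonal of A's. It forces the
following diagonals to be V, B, B, V, A, and so on.

\emph{For $f=1/6$,} types V and C touch only B's, and each B touches one V, one
C and two B's. So the V's and C's together form the $f=1/3$ pattern. The only
further condition is that V and C alternate along each diagonal.

\emph{For $f=1/8$,} the B's form one colour class of the checkerboard, and each
B touches exactly one vortex. Hence the tilted squares
$|p_1-v_1|+|p_2-v_2|\le2$ centred at the vortices $v$ tile the plane. Every
tiling of the plane by translates of a square consists of parallel rows, which
gives the stated family.

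\emph{For $f=1/5$,} vortices are not adjacent and each empty plaquette touches
exactly one. Let $(0,0)$ be a vortex. Then $(1,\pm1)$ are empty, and by
symmetry we may take $(2,1)$ as the vortex touching $(1,1)$. Looking at $(2,0)$
shows that $(2,-1)$ is empty, so the vortex touching $(1,-1)$ is $(1,-2)$.
Repeating this step produces the stated lattice. It leaves no room for other
vortices.

\emph{For $f=1/4$,} each V touches two A's and two B's, each A touches two V's
and two B's, and each B touches one V, one A and two B's. Let $X$ be the set
of V's and A's. Every plaquette has exactly two neighbours in $X$, so $X$
consists of chains along which V and A alternate. If a chain turns a corner,
the plaquette inside the corner touches two members of $X$ of the same type,
so it is not B. Each chain is therefore a straight line or a $2\times2$ block.

A straight line forces a line of B's next to it, then a line of $X$ with V and
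A exchanged, and so on. This is the first pattern.

Otherwise all chains are blocks. Take one with V at $(0,0),(1,1)$ and A at
$(1,0),(0,1)$. Its eight neighbours are B. Counting the neighbours of $(2,-1)$
and of $(2,2)$ shows that $(3,-1),(2,-2),(3,2),(2,3)\in X$. The V touching
$(2,0)$ is either $(3,0)$ or $(2,-1)$. Suppose it is $(3,0)$. Then $(3,1)$ is
B, since a block has no three members in a line. So the A touching $(2,1)$ is
$(2,2)$, and $(3,2)$ is V. But then $(3,1)$ touches two V's, a contradiction.
Hence $(2,-1)$ is V, and the block reappears shifted by $(2,-2)$ with V and A
exchanged. The neighbour counts are invariant under a quarter turn combined
with this exchange, so the same holds for all four shifts $(\pm2,\pm2)$. This
gives the second pattern and completes the proof of Theorem~\ref{main}.

\section{Robustness of the ground states under non-uniform couplings}

Consider a finite array with free boundary and arbitrary couplings $J_b\ge0$.
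We set $J_b=0$ on all other bonds of the plane and give the other sites
arbitrary phases. Let $J_p$ be the mean of the four couplings around $p$. The
non-uniformity, including the boundary, is measured by
\[
\Delta=\sum_p\sum_{b\in\partial p}|J_b-J_p| .
\]
Call $p$ \emph{$r$-defective} if the vorticities $n_q$ within distance $r$ of
$p$ do not agree with those of any perfect state.

\begin{theorem}\label{robust}
For each $f$ in Table~\ref{types} and each $r$, there are constants $C$ and
$C_r$, independent of the array and its couplings, such that every ground
state of (\ref{H}) satisfies
\[
\Big|H-E(f)\sum_pJ_p\Big|\le C\Delta,\qquad
\sum_{p\ r\text{-defective}}J_p\le C_r\Delta .
\]
\end{theorem}

\begin{proof}
The sum of $|J_p-J_q|$ over adjacent pairs is at most $\Delta$. Hence the sum
over all pairs within any fixed distance is $O(\Delta)$. Multiply (\ref{id})
by $J_p$ and sum over $p$. By antisymmetry,
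\[
\sum_{p,q}J_pF_{pq}=\tfrac12\sum_{p,q}(J_p-J_q)F_{pq}=O(\Delta).
\]
Replacing $J_p$ by $J_b$ in the bond energies also costs $O(\Delta)$. So,
uniformly over all states,
\[
H=E(f)\sum_pJ_p+\sum_pJ_pS_p+O(\Delta).
\]
A perfect state has $S\equiv0$. A ground state therefore has
$\sum_pJ_pS_p=O(\Delta)$, which proves the first bound.

Next we claim that there are $r'$ and $\lambda>0$ such that
$\sum_{|q-p|\le r'}S_q\ge\lambda$ whenever $p$ is $r$-defective. If not, there
is a sequence of states in which the origin is $r$-defective and $S_q\to0$ for
every $q$. Pass to a subsequence along which every angle converges and every
$n_q$ is eventually constant. For $f=2/5$, require also that each bond is
eventually always large or always not large. With these labels fixed, $S_q$ is
continuous in the angles, so the limit has $S\equiv0$. The proof of
Proposition~\ref{local} applies to the limit, because it allows either sign
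for an angle $\pm\pi$ and either label for an angle of exactly $120^\circ$.
So the limit is perfect, which contradicts the defect at the origin.

Finally, since $S$ is bounded,
\[
\lambda\sum_{p\ r\text{-defective}}J_p\le\sum_{|q-p|\le r'}J_pS_q
\le(2r'+1)^2\sum_qJ_qS_q+O(\Delta)=O(\Delta).\qedhere
\]
\end{proof}

For a trapped condensate, let $m_i=\rho(i/L)$, where $\rho\ge0$ is a fixed
non-zero Lipschitz function of compact support. This covers the inverted
parabola of \cite{AV} and the Thomas--Fermi profile of \cite{Kas}. The coupling
$\sqrt{m_im_j}$ lies between $m_i$ and $m_j$, so $\Delta=O(L)$, while
$\sum_pJ_p$ is of order $L^2$. The fraction of $r$-defective plaquettes,
weighted by the local coupling, is therefore $O(1/L)$.

For an $L\times L$ array with arbitrary couplings in
$[1-\varepsilon,1+\varepsilon]$, where $\varepsilon\le1/2$, we have
$\Delta=O(\varepsilon L^2+L)$. The defective fraction is then
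$O(\varepsilon+1/L)$ for every realization of the disorder. Taking
$\varepsilon=0$ shows that $E(f)$ is also the limiting energy per site with
free boundaries.

\section{Conclusion}

We have determined the ground state energy and all bulk ground states of the
square JJA for every frustration with denominator at most six, and for
$f=1/8$ and $7/8$. The proofs do not linearize the currents or assume a unit
cell. They confirm Halsey's staircases at $f=1/3$ and $2/5$, and they show
that there is no third ground state besides the two known orders at $f=1/4$.
The same patterns fill all but a small fraction of a large trapped or weakly
disordered array. Theorem~\ref{robust} leaves room for boundary defects and
domain walls, such as those seen in \cite{Kas,Li}. Other fractions, including
the staircases at $f=3/8$ and $3/7$, remain open.

\end{document}
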